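# A short proof of the central limit theorem for functionals of two independent fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Nualart–Xu central limit theorem for $\iint f(B^1_u-B^2_v)\,du\,dv$. We write each moment as an integral against a finite product measure, in which the two motions enter only through one bounded function. The limit then follows from dominated convergence. The proof covers the range $\frac2{d+2}<H<\frac2d$ and gives stable convergence after rescaling. It does not need the limit law to be determined by its moments, which we show is false in general.

## 1. The theorem

Let $B^1,B^2$ be independent standard $d$-dimensional fractional Brownian motions (fBms) with Hurst index $H\in(0,1)$, and let $\mathcal F=\sigma(B^1,B^2)$. Fix $t_1,t_2>0$ and put
$$\beta=\frac2H-d,\qquad L(\varphi)=\int_0^{t_1}\!\!\int_0^{t_2}\varphi(B^1_u-B^2_v)\,dv\,du .$$
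Let $q_\tau$ be the $N(0,\tau I_d)$ density. For $\beta>0$, the intersection local time $\alpha=\alpha(t_1,t_2)\ge0$ is the $L^2$ limit of $L(q_\tau)$ as $\tau\to0$ [8]. Its existence is reproved in Lemma 2. Set
$$\|f\|_\beta^2=-\iint f(x)f(y)|x-y|^{\beta}\,dx\,dy,$$
$$D_{H,d}=\frac4{(2\pi)^{d/2}}\int_0^\infty\!\!\int_0^\infty (u^{2H}+v^{2H})^{-d/2}\Big(1-e^{-\frac1{2(u^{2H}+v^{2H})}}\Big)du\,dv .$$
The constant $D_{H,d}$ is finite for $0<\beta<2$, as polar coordinates show. (The exponent $-\beta$ in the definition of $\|f\|_\beta$ in the arXiv version of [1] is a misprint; compare [4].)

**Theorem.** *Suppose $\frac2{d+2}<H<\frac2d$, that is, $0<\beta<2$. Let $f:\mathbb R^d\to\mathbb R$ satisfy $\int|f(x)|(1+|x|^\beta)\,dx<\infty$ and $\int f=0$. Let $\zeta$ be a standard normal variable independent of $\mathcal F$. Then, as $n\to\infty$,*
$$n^{\frac{Hd-2}2}\int_0^{nt_1}\!\!\int_0^{nt_2}f(B^1_u-B^2_v)\,dv\,du\ \xrightarrow{\ \mathcal L\ }\ F_0:=\sqrt{D_{H,d}}\,\|f\|_\beta\sqrt\alpha\,\zeta. \tag{1}$$
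*Moreover, the variables $F_\varepsilon=\varepsilon^{-\beta/2}L\big(\varepsilon^{-d}f(\cdot/\varepsilon)\big)$ converge stably: for every $A\in\mathcal F$ and every bounded continuous $\Phi$,*
$$E[\mathbf 1_A\Phi(F_\varepsilon)]\to E[\mathbf 1_A\Phi(F_0)]\qquad(\varepsilon\to0). \tag{2}$$

By self-similarity, the left side of (1) has the law of $F_\varepsilon$ with $\varepsilon=n^{-H}$. So it suffices to prove (2).

### Previous work

Statement (1) for $\frac2{d+1}<H<\frac2d$ is the main theorem of Nualart and Xu [1], who credit the Brownian case to Weinryb–Yor and Biane. Their moment computation builds on the one-process theorem of Hu, Nualart and Xu [3]. It discards three families of time regions, classifies permutations by the rank of an associated set of vectors, and estimates Gaussian densities through block covariance matrices.

The strongest result I know is in a later paper of Nualart and Xu [2]. It treats $\frac2{d+2}<H<\frac2d$, convergence in $C([0,\infty)^2)$, and other self-similar Gaussian processes. Its proof combines the chaining argument of [4] with the pairing technique of Song, Xu and Yu [5], through successive truncations in time and frequency. For a single process there are also a Clark–Ocone approach [6] and a refined chaining argument [7].

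### What is new

The main contribution is the proof. The range of $H$ is that of [2], and convergence as a process is not considered here.

1. **One bounded ratio replaces the truncations.** We divide the Fourier kernel of a moment by an explicit symmetric majorant. The ratio is bounded, so only its pointwise limit is needed. No region of time or frequency has to be cut out and estimated. The time orderings of the two motions are never compared, no covariance determinant appears, and $f$ is not reduced to a smaller class.
2. **One expansion replaces the recursive chaining estimates.** Lemma 3 makes the same replacement as [4], using only an $L^1$ bound and an $L^2$ bound on a single function.
3. **The passage from moments to laws is justified.** The arguments in [1, 2] end by applying the method of moments to $F_0$. Section 6 shows that its law is in general not determined by its moments. We carry a test variable through the computation, which lets us condition on $\{\alpha\le M\}$. This also gives (2).

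Three further ideas are borrowed. Lemma 1 is classical local nondeterminism, proved by a test-function argument in the manner of Pitt [9]. Dividing by a sum of densities is the "balance heuristic" of importance sampling [10]. Testing against a dense family of variables is standard for stable convergence [11]. The proof itself uses only textbook facts.

**Notation.** We write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. The letter $B$ denotes either fBm. Positive constants $c,C$ may depend on all fixed data, including the order of the moment, but never on $\varepsilon$.

## 2. A formula for the moments

**Lemma 1.** *Let $u_1,\dots,u_p\ge0$ and $\xi_1,\dots,\xi_p\in\mathbb R^d$. If $J\subset(0,\infty)$ is a bounded open interval containing no $u_j$, then, with $c=c(H)$,*
$$\operatorname{Var}\Big(\sum_j\xi_j\cdot B_{u_j}\Big)\ge c\,|J|^{2H}\,\Big|\sum_{j:\,u_j\ge\sup J}\xi_j\Big|^2 .$$

*Proof.* The coordinates of $B$ are independent, so we may take $d=1$. Let $\chi=\sum_j\xi_j\mathbf 1_{[0,u_j]}$. By the spectral representation of fBm, the variance equals $V=c_H\int|\hat\chi(\lambda)|^2|\lambda|^{1-2H}d\lambda$. On $J$, the function $\chi$ equals the constant $y=\sum_{j:\,u_j\ge\sup J}\xi_j$.

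Fix $\psi\in C_c^\infty(0,1)$ with integral 1. Translate and rescale it to a function $\psi_J$ supported in $J$, again with integral 1. By Plancherel and Cauchy–Schwarz,
$$y^2=\Big(\int\chi\psi_J\Big)^2\le CV\int|\hat\psi(|J|\lambda)|^2|\lambda|^{2H-1}d\lambda=C'V|J|^{-2H}.\qquad\square$$

Fix a test variable $Z=e^{i(G_1-G_2)}$, where $G_\ell$ is a finite real linear combination of coordinates of $B^\ell$ at fixed times. It does not affect our estimates, because
$$\operatorname{Var}(G_\ell+Y)\ge\tfrac12\operatorname{Var}Y-\operatorname{Var}G_\ell \tag{3}$$
for every square-integrable $Y$. For any $p\ge1$ and $\xi\in(\mathbb R^d)^p$, define
$$I_\ell(\xi)=\int_{[0,t_\ell]^p}\exp\Big(-\tfrac12\operatorname{Var}\Big(G_\ell+\sum_j\xi_j\cdot B^\ell_{u_j}\Big)\Big)du,\qquad \ell=1,2 .$$
We use the tail sums $\eta_j=\xi_j+\dots+\xi_p$ as coordinates. Thus $\xi_j=\eta_j-\eta_{j+1}$ with $\eta_{p+1}=0$, and the Jacobian is 1. Put
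$$\rho(\xi)=\prod_{j=1}^p(1+|\eta_j|)^{-2/H},\qquad S(\xi)=\sum_{\xi'}\rho(\xi'),\qquad R(\xi)=\frac{I_1(\xi)I_2(\xi)}{S(\xi)},$$
where $\xi'$ runs over the $p!$ reorderings of $\xi$. The functions $I_\ell$, $S$ and $R$ are symmetric. Finally, on $\mathbb R^d$ define
$$\mu(dy)=(2\pi)^{-d}(1+|y|)^{-d-\beta}dy,\qquad g_\varepsilon(y)=\varepsilon^{-\beta/2}\hat f(\varepsilon y).$$
The measure $\mu$ is finite. Since $2/H=d+\beta$, we have $(2\pi)^{-pd}\rho(\xi)\,d\xi=\mu^{\otimes p}(d\eta)$. In particular, $S$ is integrable.

**Lemma 2.** *For each $p$, the function $R$ is bounded on $(\mathbb R^d)^p$. The variables $F_\varepsilon$ and $\alpha$ have all moments, and*
$$E[ZF_\varepsilon^p]=p!\int \prod_{j=1}^p g_\varepsilon(\xi_j)\,R(\xi)\,\mu^{\otimes p}(d\eta),\qquad E[Z\alpha^p]=p!\int R(\xi)\,\mu^{\otimes p}(d\eta). \tag{4}$$

*Proof.* On the simplex $0=u_0<u_1<\dots<u_p<t_\ell$, apply Lemma 1 to each of the $p$ gaps and average. By (3), the integrand of $I_\ell$ is at most $C\prod_j\exp(-c|\eta_j|^2(u_j-u_{j-1})^{2H})$. Since
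$$\int_0^{t_\ell} e^{-c|y|^2s^{2H}}ds\le C(1+|y|)^{-1/H},$$
this simplex contributes at most $C\rho^{1/2}\le CS^{1/2}$. By symmetry, every other simplex also contributes at most $CS^{1/2}$. Hence $I_\ell\le CS^{1/2}$, and $R$ is bounded.

Let $\nu$ be a finite signed measure and $\tau_1,\dots,\tau_p>0$. Fourier inversion, Fubini and the independence of $B^1$ and $B^2$ give
$$E\Big[Z\prod_jL(\nu*q_{\tau_j})\Big]=(2\pi)^{-pd}\int\prod_j\Big(\hat\nu(\xi_j)e^{-\tau_j|\xi_j|^2/2}\Big)R(\xi)S(\xi)\,d\xi .$$
By dominated convergence, the right side has a limit as all $\tau_j\to0$. In the limiting integral the factor multiplying $S$ is symmetric, so we may replace $S$ by $p!\rho$. The limit is therefore $p!\int\prod_j\hat\nu(\xi_j)\,R\,d\mu^{\otimes p}$.

Take $Z=1$ and $p$ even, and expand $E[(L(\nu*q_\tau)-L(\nu*q_{\tau'}))^p]$. All the mixed moments have the same limit, so $L(\nu*q_\tau)$ is Cauchy in $L^p$ as $\tau\to0$. For $\nu=\delta_0$, its limit is $\alpha$. For $\nu=\varphi\,dx$ with $\varphi\in L^1$, its limit is $L(\varphi)$. Indeed, $\varphi*q_\tau\to\varphi$ in $L^1$, and $Hd<2$ gives
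$$E\,L(|\varphi|)\le\|\varphi\|_{L^1}\int_0^{t_1}\!\!\int_0^{t_2}(u^{2H}+v^{2H})^{-d/2}dv\,du=C\|\varphi\|_{L^1}.$$
Taking $\varphi=\varepsilon^{-\beta/2-d}f(\cdot/\varepsilon)$, for which $\hat\varphi=g_\varepsilon$, proves (4). $\square$

The two factors in the first integral of (4) can now be treated separately. The product does not involve the motions, and $R$ does not involve $f$.

## 3. The product

**Lemma 3.** *As $\varepsilon\to0$, with errors measured in $L^1(\mu^{\otimes p})$,*
$$\prod_{j=1}^pg_\varepsilon(\eta_j-\eta_{j+1})=\begin{cases}o(1),&p\text{ odd},\\[2pt] \prod_{k=1}^m|g_\varepsilon(\eta_{2k})|^2+o(1),&p=2m.\end{cases}$$
*Moreover, $Q:=(2\pi)^{-d}\int|\hat f(b)|^2|b|^{-d-\beta}db$ is finite.*

*Proof.* Let $W(y)=\varepsilon^{-\beta/2}\int|f(x)|\min(2,\varepsilon|x||y|)\,dx$. Then $|g_\varepsilon(z+y)-g_\varepsilon(z)|\le W(y)$. Since $\hat f(0)=0$, we also have $|g_\varepsilon|\le W$. By Cauchy–Schwarz, scaling and $0<\beta<2$,
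$$\int\frac{W(y)^2}{|y|^{d+\beta}}\,dy\le\|f\|_{L^1}\int|f(x)||x|^\beta dx\int\frac{\min(2,|z|)^2}{|z|^{d+\beta}}\,dz<\infty .$$
Thus $\int W^2d\mu\le C$, and the case $\varepsilon=1$ gives $Q<\infty$. Choose $\gamma$ with $\beta/2<\gamma<\min(\beta,1)$. From $\min(2,s)\le2s^\gamma$ we get
$$\int W\,d\mu\le2\varepsilon^{\gamma-\beta/2}\int|f(x)||x|^\gamma dx\int|y|^\gamma\mu(dy)\longrightarrow0 .$$

Write $W_j=W(\eta_j)$, so that $W_{p+1}=0$. The product in the lemma is bounded in modulus by $\prod_{j=1}^p(W_j+W_{j+1})$. Expand this into monomials. Each $W_j$ can come only from factors $j-1$ and $j$, so all exponents are 0, 1 or 2. By the two bounds on $W$, a monomial with some exponent equal to 1 tends to 0 in $L^1(\mu^{\otimes p})$.

A monomial with no exponent 1 partitions the $p$ factors into pairs of neighbours. This is impossible for odd $p$, which settles that case. For $p=2m$ it happens exactly once, for $W_2^2W_4^2\cdots W_{2m}^2$.

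For $p=2m$, write
$$g_\varepsilon(\eta_{2k-1}-\eta_{2k})=g_\varepsilon(-\eta_{2k})+e_k,\qquad g_\varepsilon(\eta_{2k}-\eta_{2k+1})=g_\varepsilon(\eta_{2k})+e_k',$$
where $|e_k|\le W_{2k-1}$ and $|e'_k|\le W_{2k+1}$, and multiply out. The term with no error factor is $\prod_k|g_\varepsilon(\eta_{2k})|^2$, because $f$ is real. Every other term is bounded by one of the negligible monomials. $\square$

## 4. The ratio

Let $\kappa=\int_{\mathbb R}e^{-|r|^{2H}/2}dr$. Call $b\in(\mathbb R^d)^m$ *generic* if $\sum_k s_kb_k\ne0$ for every nonzero $s\in\{-1,0,1\}^m$. Almost every $b$ is generic.

**Lemma 4.** *Fix $\theta,b\in(\mathbb R^d)^m$ with $b$ generic. Suppose $\xi=\xi(\varepsilon)\in(\mathbb R^d)^{2m}$ satisfies $\xi_{2k-1}+\xi_{2k}=\theta_k$ and $\varepsilon\xi_{2k}\to b_k$ for each $k$. Then*
$$R(\xi)\to(\kappa^2/2)^mR(\theta).$$

*Proof.* Put $h=\varepsilon^{1/H}$ and $\Pi=\prod_k|b_k|^{-1/H}$. It suffices to show that
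$$h^{-2m}S(\xi)\to2^m\Pi^2S(\theta),\qquad h^{-m}I_\ell(\xi)\to\kappa^m\Pi\, I_\ell(\theta). \tag{5}$$
Say that $T\subset\{1,\dots,2m\}$ *splits a pair* if it contains exactly one of $2k-1,2k$ for some $k$. Since $b$ is generic, $\varepsilon\sum_{j\in T}\xi_j$ then has a nonzero limit. So there is $c=c(b)>0$ such that, for all small $\varepsilon$,
$$\Big|\sum_{j\in T}\xi_j\Big|\ge c\,h^{-H}\quad\text{whenever $T$ splits a pair.} \tag{6}$$

*The limit of $S$.* Consider a reordering $\xi'$ of $\xi$. By (6), each tail that splits a pair contributes a factor $O(h^2)$ to $\rho(\xi')$. The $m$ tails of odd length always split a pair. Hence $\rho(\xi')=o(h^{2m})$ unless no tail of even length does, that is, unless $\xi'$ lists the pairs one after another.

In that case, the tail sums of even length are the tail sums of a reordering $\theta'$ of $\theta$. Those of odd length are $(\pm b_k+o(1))/\varepsilon$, one for each $k$. So $h^{-2m}\rho(\xi')\to\Pi^2\rho(\theta')$. Each ordering of the pairs arises from $2^m$ reorderings $\xi'$, which proves the first limit in (5).

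*The limit of $I_\ell$.* Drop the index $\ell$, and substitute $u_{2k-1}=w_k$ and $u_{2k}=w_k+hr_k$. With $Y_k=\xi_{2k}\cdot(B_{w_k+hr_k}-B_{w_k})$, we get
$$h^{-m}I(\xi)=\int_{[0,t]^m}\!\int_{\mathbb R^m}\mathbf 1_{\{w+hr\in[0,t]^m\}}\exp\Big(-\tfrac12\operatorname{Var}\Big(G+\sum_k\theta_k\cdot B_{w_k}+\sum_kY_k\Big)\Big)dr\,dw .$$
Fix $r$ and distinct $w_1,\dots,w_m\in(0,t)$. Since $h^H\xi_{2k}\to b_k$, the covariance function of fBm gives the following.

- $\operatorname{Var}Y_k\to|b_k|^2|r_k|^{2H}$.
- For fixed $s$, the covariance of $Y_k$ with any coordinate of $B_s$ is $O(h^{-H}(h+h^{2H}))\to0$.
- For $k\ne l$, $\operatorname{Cov}(Y_k,Y_l)=O(h^{2-2H})\to0$. Indeed, it is $O(h^{-2H})$ times a second difference, with steps $O(h)$, of $|\cdot|^{2H}$ at $w_k-w_l\ne0$.

The integrand therefore converges almost everywhere to
$$\exp\Big(-\tfrac12\operatorname{Var}\Big(G+\sum_k\theta_k\cdot B_{w_k}\Big)\Big)\prod_ke^{-|b_k|^2|r_k|^{2H}/2},$$
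whose integral is $\kappa^m\Pi\,I(\theta)$.

It remains to dominate the integrand. Between $u_{2k-1}$ and $u_{2k}$ there is an open interval $J$ of length at least $h|r_k|/(2m)$ containing no $u_j$. The set $\{j:u_j\ge\sup J\}$ splits the $k$th pair. Lemma 1 and (6) then give $\operatorname{Var}(\sum_j\xi_j\cdot B_{u_j})\ge c|r_k|^{2H}$. Averaging over $k$ and using (3), we bound the integrand by $C\exp(-c\sum_k|r_k|^{2H})$, uniformly in $w$ and small $\varepsilon$. Dominated convergence proves the second limit in (5). $\square$

## 5. Proof of the theorem

**Step 1: the moments.** Since $R$ is bounded, (4) and Lemma 3 give $E[ZF_\varepsilon^p]\to0$ for odd $p$.

For $p=2m$, apply Lemma 3 and substitute $\eta_{2k-1}=a_k$ and $\eta_{2k}=b_k/\varepsilon$:
$$E[ZF_\varepsilon^{2m}]=(2m)!\iint R(\xi)\prod_{k=1}^m\frac{|\hat f(b_k)|^2}{(2\pi)^d(\varepsilon+|b_k|)^{d+\beta}}\,db\,\mu^{\otimes m}(da)+o(1).$$
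Here $\xi_{2k-1}=a_k-b_k/\varepsilon$ and $\xi_{2k}=b_k/\varepsilon-a_{k+1}$, with $a_{m+1}=0$. So Lemma 4 applies for almost every $(a,b)$, with $\theta_k=a_k-a_{k+1}$. Since $R$ is bounded, $\mu$ is finite and $Q<\infty$, dominated convergence and (4) give
$$E[ZF_\varepsilon^{2m}]\to(2m)!\Big(\frac{\kappa^2Q}2\Big)^m\int R(\theta)\,\mu^{\otimes m}(da)=\frac{(2m)!}{2^mm!}\,(\kappa^2Q)^m\,E[Z\alpha^m].$$

**Step 2: the constant.** Write $\tau=u^{2H}+v^{2H}$. By scaling,
$$4\int_0^\infty\!\!\int_0^\infty e^{-\tau|b|^2/2}du\,dv=\kappa^2|b|^{-d-\beta},\qquad 4\int_0^\infty\!\!\int_0^\infty\big(q_\tau(0)-q_\tau(z)\big)du\,dv=D_{H,d}|z|^\beta .$$
By Fourier inversion and $\int f=0$,
$$(2\pi)^{-d}\int|\hat f(b)|^2e^{-\tau|b|^2/2}db=-\iint f(x)f(y)\big(q_\tau(0)-q_\tau(x-y)\big)dx\,dy .$$
Integrate this identity against $4\,du\,dv$. Fubini applies because $q_\tau(0)\ge q_\tau(z)$ and $\iint|f(x)f(y)||x-y|^\beta dx\,dy<\infty$. We obtain $\kappa^2Q=D_{H,d}\|f\|_\beta^2$. Since $E\zeta^{2m}=(2m)!/(2^mm!)$, Step 1 now reads
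$$E[ZF_\varepsilon^p]\to E[ZF_0^p]\qquad\text{for all }p\ge1. \tag{7}$$

**Step 3: from moments to laws.** The test variables $Z$ span a dense subspace of complex $L^2(\mathcal F)$, by uniqueness of Fourier transforms and the monotone class theorem. By (7) with $Z=1$ and exponent $2p$, the variables $F_\varepsilon^p$ stay bounded in $L^2$ as $\varepsilon\to0$. Hence (7) holds for every $Z\in L^2(\mathcal F)$.

Let $A\in\mathcal F$ and $A_M=A\cap\{\alpha\le M\}$, and take $Z=\mathbf 1_{A_M}$. If $P(A_M)>0$, then under $P(\cdot\mid A_M)$ all moments of $F_\varepsilon$ converge to those of $F_0$. Moreover,
$$E[e^{\lambda F_0}\mid A_M]\le e^{\lambda^2\kappa^2QM/2}\qquad(\lambda\in\mathbb R),$$
so the conditional law of $F_0$ is determined by its moments. The method of moments gives
$$E[\mathbf 1_{A_M}\Phi(F_\varepsilon)]\to E[\mathbf 1_{A_M}\Phi(F_0)],$$
and this is trivial if $P(A_M)=0$. Replacing $A_M$ by $A$ changes each side by at most $\|\Phi\|_\infty P(\alpha>M)$. Letting $M\to\infty$ proves (2), and hence (1). $\blacksquare$

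## 6. Two remarks

Neither remark is used in the proof above.

**The limit law need not be determined by its moments.** Take $t_1=t_2=1$ and $1<Hd<2$. This includes all $H$ in the range of [1], where $Hd>2-H$. Chen, Li, Rosiński and Shao [12, Theorem 2.4] proved that
$$\lim_{a\to\infty}a^{-1/(Hd)}\log P(\alpha\ge a)\quad\text{exists and lies in }(-\infty,0). \tag{8}$$
Hence $P(a\le\alpha\le2a)\ge\exp(-Ca^{1/(Hd)})$ for large $a$. The absolutely continuous part of the law of $\sqrt\alpha\,\zeta$ therefore has a density $w$ satisfying, for all $x$ and all large $a$,
$$w(x)\ge(4\pi a)^{-1/2}\exp\Big(-\frac{x^2}{2a}-Ca^{1/(Hd)}\Big).$$
Choose $a=|x|^{2Hd/(1+Hd)}$ for large $|x|$, and a fixed $a$ otherwise. This gives $\log w(x)\ge-C(1+|x|^{2/(1+Hd)})$. Since $Hd>1$,
$$\int\frac{\log w(x)}{1+x^2}\,dx>-\infty .$$
By Krein's criterion [13], a law with finite moments and this property is not determined by them.

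So the unweighted moments alone cannot prove (1), and this is why we introduced $Z$. Section 2 of the arXiv version of [2] infers determinacy from a bound of order $(k!)^{Hd}$ on the $2k$th moment, up to geometric factors. By (8), the true order is $(k!)^{1+Hd}$.

**Any number of motions.** Let $B^1,\dots,B^N$ be independent fBms with indices $H_1,\dots,H_N$, and suppose $\beta:=\sum_\ell 1/H_\ell-d\in(0,2)$. Define $L$, $\alpha$ and $F_\varepsilon$ from the field $\sum_\ell B^\ell_{u_\ell}$ on $\prod_\ell[0,t_\ell]$. Take $Z=\exp(i\sum_\ell G_\ell)$, use the exponent $d+\beta$ in $\rho$, and set $R=I_1\cdots I_N/S$. The proof changes in two places.

- In Lemma 2, $I_\ell\le CS^{1/(H_\ell(d+\beta))}$. These exponents sum to 1, so $R$ is bounded. The integral of $(\sum_\ell u_\ell^{2H_\ell})^{-d/2}$ over the box is finite, because it is a multiple of $\int RS\,d\xi$ for $p=1$ and $Z=1$.
- In Lemma 4, use $h=\varepsilon^{1/H_\ell}$ for $I_\ell$, and normalize $S$ by $\varepsilon^{m(d+\beta)}$. Then $\kappa^2$ becomes $\kappa_1\cdots\kappa_N$, where $\kappa_\ell=\int_{\mathbb R} e^{-|r|^{2H_\ell}/2}dr$.

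Lemma 3 and Steps 1 and 3 then show that $F_\varepsilon\to\sqrt{\kappa_1\cdots\kappa_N\,Q\,\alpha}\;\zeta$ stably. For equal indices, this gives the fixed-time fBm case of an extension anticipated in the introduction of [2].
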